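\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ddiv}{div}

\title[Codimension two singularities of Fano varieties]{Codimension two singularities of Fano varieties with torus action}
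\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Xie asked whether dimension and Picard number bound the number of codimension two singularities of a klt Fano variety. We show that the answer is negative in every dimension at least three, even for $\QQ$-factorial varieties with divisor class group $\ZZ$. Our examples carry a torus action of complexity two, and their codimension two singularities are of type $A$. We prove that both features are forced in the following sense. In the $\QQ$-factorial case a bound exists in complexity one, and on threefolds with $\CC^*$-action a bound exists for the singular curves that are not of type $A$.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Fano variety} we mean a normal complex projective variety $X$ with klt singularities and ample anticanonical divisor. A \emph{codimension two singularity} of $X$ is an irreducible component $Z \subseteq \Sing(X)$ of codimension two in $X$. At a general point of $Z$, the variety $X$ is analytically the product of a smooth germ and a quotient surface singularity~\cite[Prop.~9.3]{GKKP}. We call the latter the \emph{type} of $Z$, and we say that $Z$ is \emph{of type $A$} if it is a Du Val singularity $A_k$ for some $k$.

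Liu and Xie ask whether the number of codimension two singularities is bounded in terms of the dimension and the Picard number $\rho(X)$, and they record that this is open from dimension three on, even for $\rho(X)=1$; see~\cite[Question~5.4]{LiXi}. Our first result answers the question.

\begin{theorem}\label{thm:main}
Let $d \ge 3$ and let $k_1,\dots,k_N$ be positive integers. Then there is a rational $\QQ$-factorial Fano variety $X$ of dimension $d$ with $\Cl(X) \cong \ZZ$ which has precisely $N$ codimension two singularities, of types $A_{k_1},\dots,A_{k_N}$. Moreover, a torus of dimension $d-2$ acts effectively on $X$.
\end{theorem}

The essential property here is $\QQ$-factoriality. Without it, the Picard number does not control the divisor class group, and one can simply take the anticanonical projective cone over a toric log del Pezzo surface with many singular points. Log del Pezzo surfaces themselves are always $\QQ$-factorial, and so is the Fano variety at the end of a $\QQ$-factorial minimal model program with a point as base.

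The question comes from the surface case. A log del Pezzo surface of Picard number one has at most five singular points by Keel and McKernan~\cite{KeMc}, and in fact at most four by Belousov~\cite{Be}. For Picard number $\rho$, Liu and Xie give the bound $2\rho+2$. In higher dimensions, a bound exists for $\varepsilon$-log canonical Fano varieties, as these form a bounded family by Birkar's theorem~\cite{Bi}, and for $\QQ$-factorial toric varieties~\cite[Thm.~5.1]{LiXi}. In the other direction, Chen Jiang found Fano threefolds of Picard number one with arbitrarily many terminal quotient points~\cite[Example-Prop.~5.2]{LiXi}. These threefolds are smooth in codimension two.

Recall that the \emph{complexity} of an effective torus action is the codimension of a general orbit. Toric varieties have complexity zero, and the actions in Theorem~\ref{thm:main} have complexity two. Our second result treats the case in between and shows that two is the least complexity of a $\QQ$-factorial counterexample.

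\begin{theorem}\label{thm:cpl1}
Let $X$ be a $\QQ$-factorial Fano variety of dimension $d$ and Picard number $\rho$ with a torus action of complexity one. Then $\Sing(X)$ has fewer than $4^{d+\rho}$ irreducible components.
\end{theorem}

For threefolds of complexity two, we show that type $A$ is the only source of unboundedness. Thus, in contrast to Theorem~\ref{thm:main}, non-canonical curves and curves of type $D$ or $E$ cannot occur in arbitrary numbers.

\begin{theorem}\label{thm:threefold}
Let $X$ be a $\QQ$-factorial Fano threefold of Picard number $\rho$ with a non-trivial $\CC^*$-action. Then at most $8\rho^2+125\rho+70$ codimension two singularities of $X$ are not of type $A$.
\end{theorem}

We have not optimized the constants, and we do not know whether a bound as in Theorem~\ref{thm:threefold} exists without a torus action.

One picture explains both Theorem~\ref{thm:main} and Theorem~\ref{thm:threefold}. A geometric quotient of an open subset of a Fano threefold by $\CC^*$ is a surface $Y$ with a boundary
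\[
\Delta \ = \ \sum_C \Bigl(1-\frac{1}{m_C}\Bigr) C
\]
that records the orders $m_C$ of the isotropy groups. Singular orbits lie over singular points of $Y$ or of $\Delta$. A point where $\Delta$ has multiplicity greater than one contributes at least $1/6$ to the discriminant of a ruling, and the total of these contributions is at most two. A point of multiplicity one need not contribute anything. If such a point is singular on $\Delta$, then it is a double point of a curve with coefficient $1/2$, and the orbit above it has type $A$. Our examples are built from such a curve on the weighted projective plane $\PP(1,1,h)$. We take the curve to be irreducible, so that its double points do not enlarge the divisor class group.

Section~\ref{sec:hyp} contains the examples and the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:cpl1}, we recall the Cox rings of varieties of complexity one and prove Theorem~\ref{thm:cpl1}. Section~\ref{sec:surf} gives the estimate on surfaces, and Section~\ref{sec:quot} studies the quotients of a threefold. These are combined in Section~\ref{sec:proof} to prove Theorem~\ref{thm:threefold}.

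\tableofcontents

\section{Fano hypersurfaces with many singularities}\label{sec:hyp}

In this section, we prove Theorem~\ref{thm:main}. As in Jiang's example, the singularities are indexed by roots of a binary form. The equation has the shape familiar from Danielewski surfaces and Koras--Russell threefolds, which makes factoriality easy to check. We refer to~\cite{KoMo} for singularities of pairs.

\begin{construction}\label{cns:hyp}
Fix $d \ge 3$, positive integers $N$ and $k_1,\dots,k_N$, and pairwise different $c_1,\dots,c_N \in \CC$. Choose $h \ge 3$ with $2h > \sum (k_i+1)$ and a binary form
\[
g(z,w) \ = \ g_0(z,w) \prod_{i=1}^N (z-c_iw)^{k_i+1}
\]
of degree $2h$, where $g_0$ is squarefree and prime to all $z-c_iw$. Since $g_0$ is not constant, $g$ is not a square. Set
\[
R \ := \ \CC[z,w,y,x,s,t_1,\dots,t_{d-3}] \,/\, \langle s^2+x^2y-g(z,w) \rangle .
\]
We grade $R$ by $\deg(y)=2$, $\deg(x)=h-1$ and $\deg(s)=h$, with all other variables of degree one. This gives a hypersurface of degree $2h$ and dimension $d$:
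\[
X \ := \ \Proj(R) \ \subseteq \ \PP(1,1,2,h-1,h,1,\dots,1).
\]
We write $\bar X := \Spec(R)$ and denote by $p_x, p_y \in X$ the coordinate points of $x$ and $y$.
\end{construction}

\begin{lemma}\label{lem:cone}
The ring $R$ is factorial and $\bar X$ is klt. The singular locus of $\bar X$ is the union of the linear spaces
\[
L_i \ := \ V(s,\, x,\, z-c_iw), \qquad i=1,\dots,N,
\]
each of codimension two in $\bar X$.
\end{lemma}

\begin{proof}
The defining polynomial is linear in $y$ with coprime coefficients $x^2$ and $s^2-g$, so $R$ is a domain. As $g$ is not a square, $s^2-g$ is irreducible, and thus $x \in R$ is prime. Inverting $x$ eliminates $y$:
\[
R_x \ = \ \CC[z,w,x^{\pm 1},s,t_1,\dots,t_{d-3}].
\]
By Nagata's criterion, $R$ is factorial.

The partial derivatives with respect to $s$ and $y$ show that $s=x=0$ at a singular point. The remaining conditions are $g = \partial_z g = \partial_w g = 0$. They define the union of the lines $z=c_iw$ in the $(z,w)$-plane. This gives the singular locus.

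Forgetting $s$ exhibits $\bar X$ as the double cover of $\CC^{d+1}$ branched along the reduced divisor of $\beta := g-x^2y$. By~\cite[Prop.~5.20]{KoMo}, the variety $\bar X$ is klt provided that $\lct_p(\beta) > 1/2$ at every singular point $p$ of $V(\beta)$. At such a point $x$ and $g$ vanish, so $\lct_p(x^2y)=1/2$ and $\lct_p(g)>0$. The functions $x^2y$ and $g$ depend on disjoint sets of variables. The Thom--Sebastiani formula~\cite[Prop.~8.21]{Ko1} yields
\[
\lct_p(\beta) \ = \ \min\bigl(1,\ \lct_p(x^2y)+\lct_p(g)\bigr) \ > \ \tfrac12 . \qedhere
\]
\end{proof}

\begin{proposition}\label{prp:fano}
The variety $X$ is $\QQ$-factorial and Fano. Its divisor class group is freely generated by the class $H$ of $\OO_X(1)$, and $-K_X \sim dH$.
\end{proposition}

\begin{proof}
Consider the $\CC^*$-action on $\bar X \setminus \{0\}$ given by the grading. A point has trivial isotropy if one of $z,w,t_j$ is non-zero. If all these vanish, then $s^2=-x^2y$. In this case $s \ne 0$ forces $x \ne 0$, and the isotropy is again trivial, because $h$ and $h-1$ are coprime. The remaining points lie on the $x$-axis or the $y$-axis. Hence $\bar X \setminus \{0\} \to X$ is a principal $\CC^*$-bundle over $X \setminus \{p_x,p_y\}$.

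As all units of $R$ are constant, this bundle gives an exact sequence
\[
0 \ \longrightarrow \ \ZZ H \ \longrightarrow \ \Cl(X) \ \longrightarrow \ \Cl(R) \ \longrightarrow \ 0 .
\]
Lemma~\ref{lem:cone} shows $\Cl(X) = \ZZ H$. A multiple of $H$ is an ample Cartier divisor, so $X$ is $\QQ$-factorial. The degrees of the variables add up to $2h+d$. By adjunction, the canonical module of $R$ is $R(-d)$, which means $K_X \sim -dH$.

Away from $p_x$ and $p_y$, the variety $X$ is klt because $\bar X$ is. The slice $S := \bar X \cap \{x=1\}$ is klt, since $\CC^* \times S \to \bar X$ is \'etale. The chart $\{x \ne 0\}$ of $X$ is the quotient of $S$ by a finite cyclic group acting freely outside one point, so it is klt by~\cite[Prop.~5.20]{KoMo}. The same argument applies to the chart $\{y \ne 0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be as in Construction~\ref{cns:hyp}. By Lemma~\ref{lem:cone} and the bundle just described, $\Sing(X)$ agrees outside $\{p_x,p_y\}$ with the union of the images $Z_i$ of the sets $L_i \setminus \{0\}$. Since $d \ge 3$, the codimension two singularities of $X$ are precisely $Z_1,\dots,Z_N$.

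A general point of $Z_i$ lies in the chart $w=1$ and satisfies $y \ne 0$. Write $g(z,1) = u(z)(z-c_i)^{k_i+1}$ with $u(c_i) \ne 0$, and pass to the local analytic coordinates
\[
x' \ := \ x\sqrt{y}, \qquad\qquad z' \ := \ (z-c_i)\, u(z)^{1/(k_i+1)} .
\]
The equation of $X$ becomes $s^2+(x')^2 = (z')^{k_i+1}$. Thus $Z_i$ is of type $A_{k_i}$.

The open subset $\{w \ne 0,\ x \ne 0\}$ of $X$ is isomorphic to $\CC^* \times \CC^{d-1}$, with coordinates $x,z,s,t_j$, so $X$ is rational. The torus $(\CC^*)^{d-2}$ acts on $X$ by
\[
x \mapsto \tau_0 x, \qquad y \mapsto \tau_0^{-2}y, \qquad t_j \mapsto \tau_j t_j,
\]
and this action is visibly effective on the same open subset. The remaining assertions are contained in Proposition~\ref{prp:fano}.
\end{proof}

\section{Torus actions of complexity one}\label{sec:cpl1}

The proof of Theorem~\ref{thm:cpl1} has two steps. We bound the number of generators of the Cox ring, and we observe that the singular locus is determined by the vanishing patterns of the generators. We use the description of the Cox ring due to Hausen, Herppich and S\"u\ss~\cite{HaHe,HaSu}; see also~\cite[Sections~3.4, 4.4]{ADHL}.

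\begin{construction}\label{cns:cox}
Fix $r \ge 1$, $m \ge 0$ and vectors $l_i \in \ZZ_{\ge 1}^{n_i}$ for $i=0,\dots,r$. Put $n := n_0+\dots+n_r$. Let $T_{ij}$ and $S_k$ be the coordinates on $\CC^{n+m}$, and write $T_i^{l_i} := \prod_j T_{ij}^{l_{ij}}$. Let $V \subseteq \CC^{r+1}$ be a two-dimensional linear subspace on which any two coordinate functions are linearly independent. We set
\begin{align*}
\bar X \ &:= \ \{\, p \in \CC^{n+m} \ ;\ (T_0^{l_0}(p),\dots,T_r^{l_r}(p)) \in V \,\}, \\
H_0 \ &:= \ \{\, t \in (\CC^*)^{n+m} \ ;\ T_0^{l_0}(t) = \dots = T_r^{l_r}(t) \,\}.
\end{align*}
Then $\bar X$ is a normal complete intersection, defined by $r-1$ linear relations among the monomials $T_i^{l_i}$, and $H_0$ acts on it. The \emph{strata} of $\bar X$ are the non-empty subsets on which a prescribed set of coordinates vanishes and the other coordinates do not.
\end{construction}

The structure theorem reads as follows. Every normal rational projective variety $X$ with a complexity one action of a torus $T$ has a total coordinate space $\bar X$ of this form. The characteristic quasitorus $H_X$ is a subgroup of $H_0$ with $H_0/H_X = T$. Moreover, $X$ is the good quotient by $H_X$ of an open union of strata $\hat X \subseteq \bar X$, and the quotient is geometric if $X$ is $\QQ$-factorial.

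This applies to the varieties of Theorem~\ref{thm:cpl1}. Indeed, Fano varieties are rationally connected~\cite{Zh}, so the field of $T$-invariant functions belongs to a rational curve, and $X$ is rational. If $r \ge 2$ and some $T_i^{l_i}$ is linear, we can eliminate that variable. We therefore assume that $r=1$ or that no $T_i^{l_i}$ is linear.

The bound $q \le 3$ in the next proof also follows from the platonic tuple criterion of~\cite{ABHW}; we include a direct argument.

\begin{lemma}\label{lem:gens}
Let $X$ be as in Theorem~\ref{thm:cpl1}. Then $n+m \le 2(d+\rho)-1$.
\end{lemma}

\begin{proof}
Computing the dimension of $\bar X$ gives $n+m-r+1 = d+\rho$. This settles the case $r=1$, so let $r \ge 2$. Number the monomials so that $n_i=1$ holds precisely for $i<q$. For these indices we have $l_{i1} \ge 2$.

We claim that $q \le 3$. Suppose $q \ge 4$, and let $H_1 \subseteq H_0$ be the subgroup fixing the variables $T_{i1}$ with $i<q$. The $H_1$-invariant polynomials are generated by these variables and the monomials $T_i^{l_i}$ with $i \ge q$. The latter are eliminated by the relations. Thus $A := \OO(\bar X)^{H_1}$ is a two-dimensional complete intersection, given by $q-2$ linear relations among the powers $T_{i1}^{l_{i1}}$ with $i<q$. Grade $A$ so that all these powers have the same degree $\ell>0$. Its $a$-invariant is
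\[
a(A) \ = \ \ell \Bigl( q-2-\sum_{i<q} \frac{1}{l_{i1}} \Bigr) \ \ge \ \ell \Bigl(\frac{q}{2}-2\Bigr) \ \ge \ 0 .
\]
On the other hand, the Cox ring of a $\QQ$-factorial Fano variety is log terminal~\cite[Thm.~1.1]{GOST}. So $A$ has rational singularities by Boutot's theorem~\cite{Bo}, and this forces $a(A)<0$; see~\cite{Fl}. The claim follows.

The number of remaining monomials satisfies
\[
r+1-q \ \le \ \sum_{i=0}^r (n_i-1) \ = \ d+\rho-2-m .
\]
Hence $r-1 \le d+\rho-1$, and $n+m = d+\rho+r-1 \le 2(d+\rho)-1$.
\end{proof}

\begin{lemma}\label{lem:strata}
Let $X$ be as in Theorem~\ref{thm:cpl1} and let $\Sigma \subseteq \hat X$ be a stratum. Then the image of $\Sigma$ in $X$ is irreducible, and it is either contained in $\Sing(X)$ or disjoint from it.
\end{lemma}

\begin{proof}
Assume first that some $T_{ij}$ vanishes on $\Sigma$. By the choice of $V$, either all monomials vanish on $\Sigma$, or exactly one does and the ratios of the others are constant. So, for $p,p' \in \Sigma$, there is a $\lambda \in \CC^*$ with $T_i^{l_i}(p') = \lambda T_i^{l_i}(p)$ for all $i$. Define $t \in (\CC^*)^{n+m}$ to be $p'/p$ in the non-vanishing coordinates, and choose its other coordinates so that $T_i^{l_i}(t) = \lambda$ for all $i$. Then $t \in H_0$ and $t \cdot p = p'$. Thus $\Sigma$ is an $H_0$-orbit, its image is a $T$-orbit, and both assertions follow.

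Now assume that no $T_{ij}$ vanishes on $\Sigma$. The map given by the monomials is a submersion along $\Sigma$. Hence $\bar X$ is smooth along $\Sigma$, and we get a smooth morphism from $\Sigma$ onto an open subset of $\PP(V)$. As before, its fibers are $H_0$-orbits. So $H_0$ permutes the components of $\Sigma$ transitively. Since $H_0/H_X$ is connected, so does $H_X$, and the image of $\Sigma$ is irreducible.

All points of $\Sigma$ have the same finite isotropy group in $H_X$. This group acts trivially along $\Sigma$, and in the normal directions it acts by the characters of the vanishing variables $S_k$. By Luna's slice theorem, $X$ has the same analytic type at all points of the image of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cpl1}]
By Lemma~\ref{lem:strata}, the singular locus of $X$ is a union of at most $2^{n+m}$ irreducible sets. Lemma~\ref{lem:gens} gives $2^{n+m} < 4^{d+\rho}$.
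\end{proof}

\section{Special points of surface pairs}\label{sec:surf}

We turn to Theorem~\ref{thm:threefold}, starting with the estimate that we will apply to the quotient surfaces. A normal projective variety $Y$ is \emph{of Fano type} if there is a klt pair $(Y,\Gamma)$ with $-(K_Y+\Gamma)$ ample.

\begin{definition}\label{def:adm}
Let $Y$ be a surface of Fano type and let $\Delta = \sum (1-1/m_C)\,C$ be a divisor on $Y$ with integers $m_C \ge 1$. We call $(Y,\Delta)$ \emph{admissible} if there is a $\QQ$-divisor $B \ge \Delta$ such that $(Y,B)$ is klt and $K_Y+B \sim_\QQ 0$. A point $y \in Y$ is \emph{special} if $Y$ is singular at $y$, or if $Y$ is smooth at $y$ and $\mult_y(\Delta)>1$.
\end{definition}

We need the canonical bundle formula in the following form; see~\cite[Thm.~0.2 and its proof]{Am}. Let $f \colon W \to Y$ be a surjective morphism of normal projective varieties with connected fibers, and let $(W,\Gamma)$ be a klt pair with $K_W+\Gamma \sim_\QQ 0$. For a prime divisor $C \subseteq Y$, let $t_C$ be the log canonical threshold of $f^*C$ with respect to $(W,\Gamma)$ over the generic point of $C$. Then there is a klt pair $(Y,B)$ with
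\begin{equation}\label{eq:cbf}
K_Y+B \ \sim_\QQ \ 0, \qquad\qquad B \ \ge \ \sum_C (1-t_C)\,C \ \ge \ 0.
\end{equation}

\begin{proposition}\label{prp:special}
Let $(Y,\Delta)$ be admissible. Then $\Delta$ has at most $2\rho(Y)+4$ components, and there are at most $4\rho(Y)+54$ special points.
\end{proposition}

\begin{proof}
Choose $B$ as in Definition~\ref{def:adm}. The sum of the coefficients of $B$ is at most $\rho(Y)+2$, by non-negativity of the complexity of a log Calabi--Yau pair~\cite[Cor.~1.3]{BMSZ}. The non-zero coefficients of $\Delta$ are at least $1/2$, which gives the first assertion. As $-K_Y$ is big, we have $B \ne 0$. So $Y$ has at most $2\rho(Y)+2$ singular points by~\cite[Thm.~1.3(2)]{LiXi}.

Let $P$ be the set of smooth special points. It remains to show $|P| \le 2\rho(Y)+52$. For $y \in P$, the number $\mult_y(\Delta)$ exceeds one and is a sum of elements of $\{1/2,\, 2/3,\, 3/4, \dots\}$. Hence $y$ is a singular point of $\Supp(\Delta)$ and
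\[
\mult_y(\Delta) \ \ge \ \tfrac12+\tfrac23 \ = \ \tfrac76 .
\]
Let $\tilde Y \to Y$ be the minimal resolution. The crepant pullback $\tilde B$ of $B$ is effective and dominates the strict transform $\tilde\Delta$ of $\Delta$. We regard $P$ as a subset of the smooth rational surface $\tilde Y$. If $\tilde Y = \PP^2$, then $\Supp(\Delta)$ has degree at most six, and $|P| \le 15$. Otherwise, there is a morphism $f \colon \tilde Y \to \PP^1$ with general fiber $F \cong \PP^1$.

Let $y \in P$ and $c := f(y)$. The discrepancy of the blow-up of $y$ gives
\[
t_c \ \le \ 2-\mult_y(\tilde B) \ \le \ \tfrac56 .
\]
Taking degrees in~\eqref{eq:cbf} yields $\sum_c (1-t_c) \le 2$. Therefore $P$ is contained in at most twelve fibers of $f$.

Since $\tilde B \cdot F = 2$, the horizontal part of $\Supp(\tilde\Delta)$ has degree at most four over $\PP^1$. It thus contains at most $48$ points of $P$. Any other point of $P$ is a singular point of the vertical part of $\Supp(\tilde\Delta)$. The fibers of $f$ are supported on trees of smooth rational curves with normal crossings. So the number of these points is at most the number of components of $\Delta$. Altogether, $|P| \le 48+2\rho(Y)+4$.
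\end{proof}

\section{Quotients of a threefold with \texorpdfstring{$\CC^*$}{C*}-action}\label{sec:quot}

From now on, $X$ is a $\QQ$-factorial Fano threefold of Picard number $\rho$ with a non-trivial $\CC^*$-action. Dividing by the kernel, we assume that the action is effective. We show that the geometric quotients of $X$ are admissible pairs and that there are only few of them. For variation of $\CC^*$-quotients, we refer to~\cite{Th}.

\begin{construction}\label{cns:quot}
Embed $X$ equivariantly into a projective space with diagonal $\CC^*$-action. For a fixed point $p$, let $\mu(p) \in \ZZ$ be the common weight of its non-zero coordinates. Every $p \in X$ has limits $p_0$ and $p_\infty$ as the parameter tends to $0$ and $\infty$. If $p$ is not fixed, then $\mu(p_0)<\mu(p_\infty)$. Let $w_0<\dots<w_e$ be the values of $\mu$ and set
\[
F^- \ := \ \mu^{-1}(w_0), \qquad\qquad F^+ \ := \ \mu^{-1}(w_e).
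\]
The set $U^- := \{p \, ;\, p_0 \in F^-\}$ is open, and $p \mapsto p_0$ is a good quotient $U^- \to F^-$. In particular, $F^-$ is irreducible and normal. The same holds for $F^+$. For $j=1,\dots,e$, consider the open set
\[
X_j \ := \ \{\, p \in X \ ;\ \mu(p_0) \le w_{j-1}, \ \mu(p_\infty) \ge w_j \,\}.
\]
It is the set of semistable points for any rational character strictly between $w_{j-1}$ and $w_j$, and every non-fixed point lies in some $X_j$. We have a geometric quotient $\pi_j \colon X_j \to Y_j$ onto a normal projective surface. This is a Seifert bundle, so by~\cite{Ko2} there is a $\QQ$-divisor $D_j$ on $Y_j$ with
\[
X_j \ = \ \Spec_{Y_j} \bigoplus_{n \in \ZZ} \OO_{Y_j}(\lfloor nD_j \rfloor)\, u^n .
\]
Let $m_C$ be the denominator of the coefficient of a curve $C$ in $D_j$. Then $\pi_j^*C$ is $m_C$ times a prime divisor. We set $\Delta_j := \sum (1-1/m_C)\,C$.
\end{construction}

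\begin{proposition}\label{prp:adm}
Each pair $(Y_j,\Delta_j)$ is admissible, and $\rho(Y_j) \le \rho+1$.
\end{proposition}

\begin{proof}
Braun, Greb, Langlois and Moraga~\cite{BGLM} showed that projective GIT quotients of varieties of Fano type are of Fano type. In particular, $Y_j$ is of Fano type.

To take $\Delta_j$ into account, we apply their theorem to $X \times \PP^1$ with the diagonal action, where $\CC^*$ has weights $0$ and $1$ on $\PP^1$. We use the polarization $\OO(4) \boxtimes \OO(1)$ and the character $4w_{j-1}+2$. The set of semistable points is $X_j \times \PP^1$. Hence
\[
W \ := \ (X_j \times \PP^1)/\CC^*
\]
is of Fano type, and there is a klt pair $(W,\Gamma)$ with $K_W+\Gamma \sim_\QQ 0$. The projection $f \colon W \to Y_j$ has irreducible fibers and restricts to $\pi_j$ on the open subset $(X_j \times \CC^*)/\CC^* \cong X_j$. So $f^*C$ has multiplicity $m_C$, which implies $t_C \le 1/m_C$. Now~\eqref{eq:cbf} provides the required divisor $B \ge \Delta_j$.

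Suppose that the pullback of a divisor $E$ on $Y_j$ is principal. It is then the divisor of a homogeneous rational function $\varphi u^n$ with $\varphi \in \CC(Y_j)$, and so $E = \ddiv(\varphi)+nD_j$. Thus the kernel of $\Cl(Y_j)_\QQ \to \Cl(X_j)_\QQ$ is spanned by $D_j$. The target is a quotient of $\Cl(X)_\QQ \cong \QQ^\rho$. This gives $\rho(Y_j) \le \rho+1$.
\end{proof}

\begin{lemma}\label{lem:typeA}
If $y \in Y_j$ is not special, then $X$ is either smooth or singular of type $A$ along the orbit $\pi_j^{-1}(y)$.
\end{lemma}

\begin{proof}
As $Y_j$ is smooth at $y$, we may replace $D_j$ by its fractional part near $y$. Since $\mult_y(\Delta_j) \le 1$, there are three cases.

If $D_j=0$ near $y$, then $\pi_j$ is locally a trivial bundle, and $X_j$ is smooth over $y$.

If $D_j = \frac{a}{m}\ddiv(\varphi)$ with $\varphi$ of order one at $y$, then $X_j$ is locally the pullback, under the smooth morphism $\varphi$, of the Seifert bundle over $\CC$ given by $\frac{a}{m}\cdot\{0\}$. That bundle is the toric surface $\CC \times \CC^*$, so $X_j$ is smooth over $y$.

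In the remaining case, $D_j = \frac12\ddiv(\varphi)$ with $\varphi$ reduced and of order two at $y$. The algebra defining $X_j$ is then generated by $u$ and $v^{\pm 1}$, where $v := u^2/\varphi$. Hence $X_j$ is given by $u^2 = v\varphi$ with $v \in \CC^*$. In suitable analytic coordinates at $y$ we have $\varphi = \xi^2+\eta^{k+1}$ for some $k \ge 1$. Replacing $u$ by $u/\sqrt{v}$ shows that the type is $A_k$.
\end{proof}

\begin{lemma}\label{lem:div}
At most $\rho$ invariant prime divisors of $X$ are disjoint from $F^+$. The same holds for $F^-$.
\end{lemma}

\begin{proof}
It suffices to show that these divisors are linearly independent in $\Cl(X)_\QQ$. Let $\varphi$ be a rational function whose divisor is supported on them. Then $\varphi$ is an eigenfunction of $\CC^*$, and it is regular and invertible near $F^+$. Evaluating at a point of $F^+$ shows that $\varphi$ is invariant. Hence $\varphi(p) = \varphi(p_\infty)$ for general $p \in X$. Since $\varphi$ is constant on the projective variety $F^+$, it is constant on $X$.
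\end{proof}

\begin{lemma}\label{lem:chambers}
There are at most $2\rho+1$ different sets among $X_1,\dots,X_e$.
\end{lemma}

\begin{proof}
For an invariant prime divisor $D$, let $a(D)$ and $b(D)$ be the least and the greatest value of $\mu$ on its fixed points. These values are attained by the limits of a general point of $D$. So $D$ meets $X_j$ if and only if $a(D) \le w_{j-1}$ and $b(D) \ge w_j$.

Let $0<j<e$. If $b(D)=w_j$, then $D$ is disjoint from $F^+$, and if $a(D)=w_j$, then $D$ is disjoint from $F^-$. By Lemma~\ref{lem:div}, such a divisor exists for at most $2\rho$ indices $j$.

For any other index $j$, the sets $X_j$ and $X_{j+1}$ meet the same prime divisors. The birational map $Y_j \dashrightarrow Y_{j+1}$ is then an isomorphism in codimension one between normal projective surfaces, hence an isomorphism. The varieties $X_j$ and $X_{j+1}$ are normal and affine over this surface, and they agree in codimension one. So the identity of $X_j \cap X_{j+1}$ extends to an isomorphism between them. As $X$ is separated, $X_j = X_{j+1}$.
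\end{proof}

\section{Proof of Theorem~\ref{thm:threefold} and an example}\label{sec:proof}

The results of the last two sections control the singular curves that are orbit closures. We now count the pointwise fixed ones and complete the proof. We then describe the threefolds of Section~\ref{sec:hyp} in terms of their quotients.

\begin{lemma}\label{lem:fixed}
At most $5\rho+12$ irreducible curves of $\Sing(X)$ are pointwise fixed.
\end{lemma}

\begin{proof}
Let $Z$ be such a curve. The function $\mu$ is constant on $Z$, say with value $w_j$.

Assume first that $0<j<e$. Let $Y'$ be the GIT quotient of $X$ for the character $w_j$. The points of $Z$ are closed semistable orbits, so $Z$ maps injectively to $Y'$. The natural morphism $Y_j \to Y'$ is surjective. Choose an irreducible curve $C \subseteq Y_j$ dominating the image of $Z$, and let $D \subseteq X$ be the closure of $\pi_j^{-1}(C)$. Each fiber of a good quotient contains exactly one closed orbit. Hence a general point $p \in D$ satisfies $p_\infty \in Z$, and these limits are dense in $Z$. Thus the invariant prime divisor $D$ is disjoint from $F^+$ and determines $Z$. By Lemma~\ref{lem:div}, there are at most $\rho$ curves of this kind.

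Now let $Z \subseteq F^-$. If $\dim(F^-) \le 1$, there is at most one such curve, so assume that $F^-$ is a surface. Since $U^- \to F^-$ is a good quotient of a normal variety by a connected group, $\CC(F^-)$ is algebraically closed in $\CC(X)$. So the morphism $Y_1 \to F^-$ is birational, and it is an isomorphism over the generic point of $Z$. We have $X_1 = U^- \setminus F^-$, and the order of a homogeneous function $\varphi u^n$ along $F^-$ is a fixed non-zero multiple of $n$. By normality, over the generic point of $Z$, the variety $U^-$ is therefore the spectrum of the non-negative or of the non-positive part of the algebra defining $X_1$. If $m_Z=1$, this is a line bundle, and $X$ would be generically smooth along $Z$. Hence $Z$ corresponds to a component of $\Delta_1$. By Propositions~\ref{prp:special} and~\ref{prp:adm}, there are at most $2\rho+6$ of these.

The same bound holds for $F^+$. The total is at most $\rho+2(2\rho+6)$.
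\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threefold}]
Every codimension two singularity $Z$ is an invariant curve. So it is either pointwise fixed or the closure of an orbit $\pi_j^{-1}(y)$. In the second case, if $Z$ is not of type $A$, then $y$ is a special point of $(Y_j,\Delta_j)$ by Lemma~\ref{lem:typeA}. Propositions~\ref{prp:special} and~\ref{prp:adm} show that each of these pairs has at most $4\rho+58$ special points. By Lemmas~\ref{lem:chambers} and~\ref{lem:fixed}, the number of codimension two singularities not of type $A$ is at most
\[
(2\rho+1)(4\rho+58)+5\rho+12 \ = \ 8\rho^2+125\rho+70 . \qedhere
\]
\end{proof}

\begin{example}
Let $X = V(s^2+x^2y-g) \subseteq \PP(1,1,2,h-1,h)$ be a threefold from Construction~\ref{cns:hyp}, with $\CC^*$ acting by $(x,y) \mapsto (\tau x, \tau^{-2}y)$. The fixed locus consists of $F^- = \{p_y\}$, $F^+ = \{p_x\}$ and the curve $V(x,y)$. Both geometric quotients are the plane $\PP(1,1,h)$ with coordinates $z,w,s$, and
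\[
\Delta_1 \ = \ \tfrac12\, V(s^2-g), \qquad\qquad \Delta_2 \ = \ 0 .
\]
The divisor $-(K_{Y_1}+\Delta_1)$ has degree two for every $h$. The only special point is the vertex of $\PP(1,1,h)$. The $N$ singular curves of $X$ are the closures of the orbits in $X_1$ over the $N$ double points of $V(s^2-g)$, where $\Delta_1$ has multiplicity exactly one.
\end{example}

\end{document}
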